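\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Unsettled Disagreement and Efficient Teamwork}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that open disagreement can eliminate free riding in teams. The setting is an infinite-horizon version of the production game of Bonomi (2025), with $N$ members who differ only in their priors. In a like-minded team, however patient or optimistic, no perfect public equilibrium raises effort above the static level for a good technology. Now let two technologies be known to be good. Disagreement about one further technology sustains a permanent gain that falls short of efficiency. Disagreement about two lets a patient team approach the first best, which multiplies output by $N$. This holds however small the disagreement is and whoever is right. A team that starts with no knowledge and disputes every technology approaches the first best whenever four technologies are good, and three do not suffice.
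\end{abstract}

\newpage
\section{Introduction}

\begin{quote}
\textit{``It were not best that we should all think alike; it is difference of opinion that makes horse-races.''}
\begin{flushright}(Mark Twain)\end{flushright}
\end{quote}

Coworkers who share their output and bear their own costs work too little \citep{Holmstrom}. A long relationship need not help when the team sees its successes but not who produced them. \citet{Bonomi25} proposes that conflicting opinions are a partial remedy. In his two-period game, coworkers who champion different technologies work harder at first in order to convert each other, and when both technologies are good they all gain. But effort stays below the efficient level, and the motive to persuade lasts only until the evidence arrives. This leaves open how much disagreement can achieve. Can it raise output permanently? Can it remove free riding altogether?

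We answer both questions positively and determine exactly how much disagreement is needed. We let the game run forever. In each period, each of $N$ coworkers privately chooses a technology and an effort level. Effort produces breakthroughs, which benefit everyone and reveal whether the technology is good or bad. We call a technology \emph{proven} if it is known to be good, and \emph{disputed} if some members have different beliefs about it.

Our benchmark is an impossibility result. In a like-minded team, all equilibria prescribe the same effort, and it never exceeds what a member would choose in a one-shot game with a good technology. This is true for every common prior and every discount factor.

Our main result concerns a team with two proven technologies. What a patient team can achieve then depends on the \emph{number} of disputed technologies. With none, it gets the static outcome. With one, every member can gain permanently, but the team stays bounded away from efficiency. With two or more, it can approach the first best. The size and pattern of the disagreement play no role in this classification. One member who slightly differs from her colleagues about two technologies is enough to multiply output by $N$. The gains accrue in every state of the world, so they do not depend on whose beliefs are used to measure them.

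The mechanism differs from persuasion. To elicit effort, a team must reward the member who succeeds at the expense of the others, so it must be possible for one member to be owed more than another. Among like-minded coworkers this is impossible, because they share the output and can take up each other's tasks. Coworkers who disagree put different values on the same future event, namely a trial of the disputed technology. The prospect of that trial can serve as collateral for an exchange of favors. One dispute provides a bounded amount of collateral. With two, the team can stake the gains from one dispute on the outcome of the other, and the collateral becomes arbitrarily large. An efficient team therefore postpones settling its disputes.

Finally, we consider a team that starts with no proven technology and disputes all of them. It can approach the first best in every state with at least four good technologies. When all technologies are good, two give no lasting gain, three give a partial gain, and four give efficiency.

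\subsection{Literature Review}

The closest papers are \citet{Bonomi25} and its predecessor \citet{Bonomi24}, from which we take the production game and the question. They build on work in which different priors motivate the collection of evidence \citep{CheKartik,VdS}. Free riding can also be mitigated by overconfidence when efforts are complements \citep{GG}, and by attempts to manipulate coworkers' learning under a common prior \citep{CHK}. In our main result, efforts are additive, everyone knows the return of the technologies in use, and no untried technology can be better.

The impossibility result belongs to the literature on repeated partnerships \citep{RMM}. That rare good news gives poor incentives in symmetric equilibria is known from \citet{AMP}. We show that, in this game, a common prior forces every equilibrium to be symmetric in payoffs and efforts, even though members can specialize in technologies with distinguishable output. The folk theorem of \citet{FLM} does not apply, since all members can move the public signal in the same directions.

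Our constructions use self-generation \citep{APS} and transfers of continuation payoffs along tangent hyperplanes \citep{FLM}. Enlarging a small multiplicity of continuation payoffs by working backward is the method of \citet{BK} and \citet{Smith}. The nearest conceptual precedent is \citet{GLT}, where small differences in discount factors overturn a failure of the folk theorem under perfect monitoring. Those differences are permanent. Our players have identical preferences, and each of their differences of opinion is destroyed by the first observation that bears on it. Bets between agents with different priors are also familiar \citep[e.g.,][]{ES}, but our players can neither sign contracts nor transfer money. To our knowledge, the efficiency result and the classification by number of disputes are new.

Section \ref{model} presents the model. Section \ref{like} studies like-minded teams, section \ref{main} contains the main result, and section \ref{scratch} treats teams that start without proven technologies. Section \ref{conclusion} concludes. All proofs are in the appendix.

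\section{Model}\label{model}

\subsection{The Production Game}

A team of $N\ge2$ members has access to $K\ge2$ technologies in periods $t=0,1,\dots$. Technology $k$ has a fixed type $\omega_k\in\{r,R\}$, where $0<r<R$, and is \emph{good} if $\omega_k=R$. Let $\Delta=R-r$, and call $\omega=(\omega_k)_k$ the state. Member $i$ regards the types as independent and assigns probability $p^i_k\in[0,1]$ to $\omega_k=R$. These priors are common knowledge.

Each period begins with a public draw from a uniform distribution. Each member then privately chooses one technology and an effort $e_i\in[0,\bar e]$, where $\bar e=1/(2N)$, at cost $e_i^2/2$. Let $E_k$ be the total effort on technology $k$, and let $E=\sum_kE_k\le1/2$. With probability $E_k$ there is a breakthrough on $k$, and with probability $1-E$ there is none. A breakthrough on $k$ produces output $\omega_k$, which every member enjoys. Everyone observes $k$ and $\omega_k$, but not who caused the breakthrough. The discount factor is $\beta\in(0,1)$.

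\begin{assumption}[Belief Updating]
After a breakthrough on $k$, every member is certain of the observed value of $\omega_k$, even if she had ruled it out. Nothing else changes her belief about $\omega_k$.
\end{assumption}

\begin{assumption}[Short Periods]
$2N^3R<1$, or equivalently $N^2R<\bar e$.
\end{assumption}

Since effort is measured as a probability per period, shortening the period amounts to scaling down $r$ and $R$. Apart from the horizon, the effort cap and the tighter bound on $R$, the game differs from that of \citet{Bonomi25} in one respect. He allows simultaneous breakthroughs on different technologies, whereas we allow at most one per period, as with Poisson arrivals. His sharing parameter is absorbed in $r$ and $R$.

A technology is \emph{tested} once it has produced a breakthrough, and \emph{proven} if it is tested and good. It is \emph{disputed} if it is untested and $p^i_k\ne p^j_k$ for some $i,j$. A \emph{position} lists the tested technologies and their types. When the game starts from a given position, ``every state'' means every state consistent with it.

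\paragraph{Equilibrium Concept} We study perfect public equilibria. Strategies may be mixed and may depend on the whole public history. After every public history, each member's strategy must be optimal under her own current beliefs. The one-shot deviation principle applies member by member.

\subsection{Team Metrics}

We measure disagreement by the number $\cD$ of disputed technologies, and call the team \emph{like-minded} if $\cD=0$.

Fix an equilibrium. Let $V_i$ be the discounted sum of payoffs that member $i$ expects under her own beliefs. Let $\cW^i_\omega$ and $\cY_\omega$ be $1-\beta$ times the expected discounted sums of her payoffs and of output when the true state is $\omega$. Thus $(1-\beta)V_i$ is the mean of $\cW^i_\omega$ under $i$'s beliefs. A bound on $\cW^i_\omega$ that holds in every state also holds under the prior of any manager or member. We write $\bar V$ and $\bar\cW_\omega$ for averages over members.

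If everyone exerts effort $e$ on good technologies, each earns $u(e)=NRe-e^2/2$ per period. The static equilibrium effort is $R$ and the first-best effort is $NR$. Define
\[
u^0=u(R)=\left(N-\tfrac12\right)R^2,\qquad u^*=u(NR)=\tfrac12N^2R^2,\qquad g=u^*-u^0=\tfrac12(N-1)^2R^2 .
\]
The corresponding outputs are $NR^2$ and $N^2R^2$.

Discounted mean effort is at least $\cY_\omega/(NR)$, so Jensen's inequality gives $\bar\cW_\omega\le u(\cY_\omega/(NR))$. Results on payoffs therefore carry over to output: $\bar\cW_\omega>u^0$ implies $\cY_\omega>NR^2$, and $\bar\cW_\omega\to u^*$ implies $\cY_\omega\to N^2R^2$.

\section{Like-Minded Teams}\label{like}

Fix a history, including the current public draw. Let $c_i$ be $i$'s discounted continuation value if there is no breakthrough. Let $c_i+x_{ik}$ be her expectation of the return plus her discounted continuation value if there is a breakthrough on $k$. With $E_k$ now denoting expected effort on $k$,
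\begin{equation}\label{value}
V_i=c_i+\sum_kE_kx_{ik}-\tfrac12e_i^2 .
\end{equation}
Write $[x]$ for the point of $[0,\bar e]$ nearest to $x$. Member $i$ has no profitable one-shot deviation if and only if
\begin{equation}\label{ic}
e_i=\big[\max_kx_{ik}\big],\quad\text{and, if $e_i>0$, she uses only technologies that maximize $x_{ik}$.}
\end{equation}
In particular, members may randomize over technologies but not over effort.

The following lemma holds for all beliefs. It says that unequal efforts cannot create a payoff gap larger than the gaps that are already in prospect.

\begin{lemma}\label{gap}
In every equilibrium, at every history and for all $i,j$,
\[
V_i-V_j\le\max\Big\{c_i-c_j,\ \max_k\big((c_i+x_{ik})-(c_j+x_{jk})\big)\Big\}.
\]
Consequently, members with the same beliefs have the same value at every history.
\end{lemma}

To favor $i$, the team must make $j$ work harder than $i$. It must then promise $j$ more than $i$ after a breakthrough, and this promise is worth more than $j$'s extra cost.

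\begin{proposition}\label{plike}
Let the team be like-minded. For every $\beta$, all equilibria have the same values and efforts. These are equal across members and depend only on the position. Effort never exceeds $R$, so in every state
\[
\cW^i_\omega\le u^0\quad\text{and}\quad\cY_\omega\le NR^2 .
\]
Once a technology is proven, effort equals $R$ and $V_i=u^0/(1-\beta)$.
\end{proposition}

A like-minded team can reward a breakthrough only by making everyone better off, which it cannot do when it is already at its best continuation. With a proven technology, it obtains a fraction $(2N-1)/N^2$ of the first-best payoff.

\section{The Permanent Disagreement Dividend}\label{main}

We now state the main result.

\begin{proposition}\label{pmain}
Let the game start from a position with at least two proven technologies, and let beliefs about the untested technologies be arbitrary.
\begin{enumerate}
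\item[(i)] If $\cD=0$, then $(1-\beta)V_i=u^0$ in every equilibrium, for every $\beta$.
\item[(ii)] If $\cD=1$, there is $\eta>0$ such that, for all $\beta$ close enough to one, some equilibrium has $\cW^i_\omega\ge u^0+\eta$ for every member and every state. However, if $C$ is the disputed technology, then for every $\beta$ every equilibrium has
\[
(1-\beta)\bar V\le u\Big(R+\Delta\max_{i,j}|p^i_C-p^j_C|\Big)<u^* .
\]
\item[(iii)] If $\cD\ge2$, then for every $\varepsilon>0$ and all $\beta$ close enough to one, some equilibrium has
\[
\cW^i_\omega\ge u^*-\varepsilon\quad\text{and}\quad|\cY_\omega-N^2R^2|\le\varepsilon
\]
for every member and every state.
\end{enumerate}
Hence a patient team can approach the first best in all states at once if and only if it disputes at least two technologies.
\end{proposition}

A planner would never need the disputed technologies, since none can beat the proven ones. Their value lies entirely in incentives.

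To see how they help, take $N=2$ and let $A$ and $B$ be proven. Member 1 works on $A$ and member 2 on $B$. If a breakthrough on $A$ moves continuation value $R$ from member 2 to member 1, and a breakthrough on $B$ does the reverse, then
\[
\underbrace{e_i}_{\text{marginal cost}}=\underbrace{R}_{\text{own return}}+\underbrace{R}_{\text{credit earned}},
\]
and effort is efficient. The balance $V_1-V_2$ then moves like a random walk, and the scheme works well if the balance has a wide range in which to move. By lemma \ref{gap}, a like-minded team has no such range.

Now let member 1 be more optimistic about a third technology $C$. A breakthrough on $C$ ends the disagreement and, by proposition \ref{plike}, all cooperation. But member 1 values its return more than member 2 does, by $(p^1_C-p^2_C)\Delta$. By varying the chance that $C$ is eventually tried, the team can vary the balance. The range is narrow, but it supports a small credit for each breakthrough over a long time. The total gain is of order $1/(1-\beta)$.

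With a second disputed technology $C'$, the team can plan to try $C'$ and then collect this gain only if $C'$ turns out to be good, or only if it turns out to be bad. The members' valuations of such a plan differ by an amount that grows without bound as $\beta\to1$. The range of the balance is now wide enough for efficient credits.

The proof has to overcome two further obstacles. First, the trial of $C$ must be credible, although everyone may think $C$ worse than $A$. We show that the prospect of a trial generates continuation payoffs low enough that the members most optimistic about $C$ prefer to try it, and we close this circle with a fixed point. Second, in a large team a bet moves payoffs only in directions dictated by the priors. We show that the available directions are closed under coordinatewise products, and therefore include every transfer between groups who disagree.

\section{Starting from Scratch}\label{scratch}

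A new team must find its proven technologies, and each test uses up a dispute. Suppose that initially every technology is disputed. This holds for generic priors. It also holds under the competition of ideas of \citet{Bonomi25}, in which each technology has a champion and a skeptic.

\begin{proposition}\label{pscratch}
Let every technology be disputed at the start. There is a family of equilibria, one for each $\beta$ close to one, such that for every member $i$:
\begin{enumerate}
\item[(i)] $\liminf_{\beta\to1}\cW^i_\omega>u^0$ in every state with at least three good technologies;
\item[(ii)] $\lim_{\beta\to1}\cW^i_\omega=u^*$ in every state with at least four good technologies.
\end{enumerate}
\end{proposition}

The team explores until two technologies are proven and keeps the remaining disputes in reserve. The next result shows that neither threshold can be lowered. It uses the state in which all technologies are good, which is the one used for the welfare comparison in \citet{Bonomi25}.

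\begin{proposition}\label{psharp}
Let priors be arbitrary and let $\omega=(R,\dots,R)$.
\begin{enumerate}
\item[(i)] If $K=2$, every equilibrium has $\bar\cW_\omega\le u^0+3(1-\beta)$.
\item[(ii)] If $K=3$, every family of equilibria has $\limsup_{\beta\to1}\bar\cW_\omega<u^*$.
\end{enumerate}
\end{proposition}

Thus the gain from a competition of two good ideas is transitory, the gain from three can be permanent, and four can make the team efficient. Two technologies are needed to tell the members' contributions apart, and two more to back the rewards.

\section{Conclusion}\label{conclusion}

In this production game, disagreement is necessary for any improvement on the static outcome, and two open disputes suffice for efficiency. The gain requires neither contracts nor mistaken beliefs about the technologies in use. It also suggests that settling a dispute can be costly: publicly revealing the types of technologies that a planner would never use can divide a team's best attainable output by $N$.

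The results have limits. The positive ones concern the best equilibria, and static play on a proven technology remains an equilibrium. The patience they require depends on the priors, and we give no rate. The impossibility result is for public strategies, and it uses identical quadratic costs and equal shares. These symmetries isolate the effect of beliefs, and other differences among members might play a similar role.

\newpage
\appendix
\numberwithin{lemma}{section}
\section{Appendix}

\paragraph{Proof of lemma \ref{gap}}
Let $d_0=c_i-c_j$ and $d_k=d_0+x_{ik}-x_{jk}$, and let $d$ be the largest of these numbers. By \eqref{value},
\[
V_i-V_j=(1-E)d_0+\sum_kE_kd_k+\tfrac12(e_j^2-e_i^2).
\]
If $e_j\le e_i$, this is at most $d$. If $e_j>e_i$, then $e_i<\bar e$ and $e_j>0$. By \eqref{ic}, every technology $k$ used by $j$ has $x_{ik}\le e_i$ and $x_{jk}\ge e_j$, so $d_k\le d-(e_j-e_i)$. These technologies receive total expected effort at least $e_j$. Hence
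\[
V_i-V_j\le d-e_j(e_j-e_i)+\tfrac12(e_j^2-e_i^2)=d-\tfrac12(e_j-e_i)^2\le d .
\]
Now let $i$ and $j$ have the same beliefs, and let $M<\infty$ be the supremum of $V_i-V_j$ over histories. Then $d\le\beta M$ at every history, so $M\le\beta M$ and $M\le0$. Exchanging $i$ and $j$ gives $V_i=V_j$. $\blacksquare$

\paragraph{Proof of proposition \ref{plike}}
By lemma \ref{gap}, all members have the same $V$, $c$ and $x_k$, and hence the same effort. Equations \eqref{value} and \eqref{ic} become
\[
V=c+\psi\big(\max_kx_k\big),\qquad\text{where }\psi(x)=N[x]x-\tfrac12[x]^2 .
\]
The function $\psi$ is continuous. Its slope is $0$ below zero, $(2N-1)x<1$ on $(0,\bar e)$, and $1/2$ above $\bar e$. So the right-hand side, viewed as a function of $c$ and the numbers $c+x_k$, is nondecreasing in each. It thus defines a monotone operator on bounded functions of the history. Adding a constant to all continuation values adds $\beta$ times that constant to the result, so the operator is a contraction. It preserves the functions that depend only on the position. Values and efforts are therefore unique and depend only on the position.

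The operator maps the constant $u^0/(1-\beta)$ to $\beta u^0/(1-\beta)+\psi(\max_k\mathbb E[\omega_k])$. Since $\psi(R)=u^0$, this is at most $u^0/(1-\beta)$, with equality wherever a technology is proven. Hence $V\le u^0/(1-\beta)$. Equality holds at positions with a proven technology, because play never leaves that set of positions.

Finally, $c=\beta V$, so $\psi(\max_kx_k)=(1-\beta)V\le\psi(R)$. As $\psi$ is strictly increasing on $[0,\infty)$, the common effort $e$ is at most $R$, with equality once a technology is proven. In any state, the expected flow payoff is at most $u(e)\le u^0$ and expected output is at most $NR^2$. $\blacksquare$

\paragraph{Proof of proposition \ref{pmain}}
Part (i) follows from proposition \ref{plike}. Step 1 proves the upper bound in part (ii). Steps 2--4 show that one dispute makes a small open set of payoffs available. Step 5 turns such a set into a lasting gain. Steps 6 and 7 complete parts (ii) and (iii).

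\medskip\noindent\textbf{Step 1: The upper bound.}

\begin{lemma}\label{upper}
Let some technology be proven, let $C$ be untested, and let no technology other than $C$ be disputed. Put $\delta=\Delta\max_{i,j}|p^i_C-p^j_C|$. In every equilibrium and at every history,
\[
|V_i-V_j|\le\delta,\qquad|x_{ik}-x_{jk}|\le\delta,\qquad(1-\beta)\bar V\le u(R+\delta)<u^* .
\]
If $C$ is the only untested technology, then also $|\cW^i_\omega-(1-\beta)V_i|\le(1-\beta)\Delta$ in every state.
\end{lemma}

\noindent\textit{Proof.} Once $C$ is tested, every value is $u^0/(1-\beta)$ by proposition \ref{plike}. The law of play up to that test does not depend on $\omega_C$. So if $C$ is the only untested technology, its type affects expected payoffs through a single return. This proves the last claim.

Let $\delta_{ij}=\Delta(p^i_C-p^j_C)\ge0$, and consider the histories at which $C$ is untested. In the notation of the proof of lemma \ref{gap}, $d_C=\delta_{ij}$. Each of $d_0$ and the other $d_k$ is $\beta$ times an average of $V_i-V_j$ over later such histories. The suprema $M^+$ of $V_i-V_j$ and $M^-$ of $V_j-V_i$ therefore satisfy
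\[
M^+\le\max\{\beta M^+,\delta_{ij}\},\qquad M^-\le\max\{\beta M^-,-\delta_{ij}\}.
\]
It follows that $V_i-V_j$, $d_0$ and all $d_k$ lie in $[0,\delta_{ij}]$. Since $x_{ik}-x_{jk}=d_k-d_0$, the first two bounds follow.

Let $M$ be the supremum of $\bar V$ over all histories, and let $\bar c$ and $\bar x_k$ be averages over members. We have $\bar c\le\beta M$ and $\bar c+\bar x_k\le R+\beta M$. The second inequality holds for $k\ne C$ because beliefs about $k$ are common, and for $k=C$ because the continuation value is constant. Averaging \eqref{value} and using $1-E\ge1/2$ gives
\begin{equation}\label{avg}
\bar V\le\beta M+\frac1N\sum_iu(e_i)-\frac12(\beta M-\bar c),\qquad\text{with}\quad\beta M-\bar c\ge\max_k(\bar x_k-R)^+ .
\end{equation}
Let $e^*$ be the largest effort. If $e^*>0$, a technology used by a member who exerts it has $\bar x_k\ge e^*-\delta$. Also $R+\delta<2R\le NR$. So $u$ is increasing on $[0,R+\delta]$ and $u(R+\delta)<u^*$. Since $u'\le NR\le1/2$,
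\[
u(e_i)\le u(R+\delta)+\tfrac12(e^*-R-\delta)^+ .
\]
Thus \eqref{avg} gives $\bar V\le\beta M+u(R+\delta)$. Taking the supremum proves the third bound. $\blacksquare$

\medskip\noindent\textbf{Step 2: Preliminaries.}
Fix proven technologies $A,B$ and a set $\cC$ of one or two disputed technologies. Delete all other technologies. An equilibrium of this restricted game extends to the full game with the same outcome: treat a breakthrough on a deleted technology $k$ as a breakthrough on $A$, so that $x_{ik}\le x_{iA}$. It therefore suffices to work in the restricted game.

For the rest of this proof, values are measured in excess of $u^0/(1-\beta)$. Equation \eqref{value} becomes
\begin{equation}\label{excess}
w_i=c_i+\sum_kE_kx_{ik}-\tfrac12e_i^2-u^0 .
\end{equation}
The \emph{routine} is the equilibrium in which everyone exerts effort $R$ on $A$ after every history. Its excess value is zero.

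Let $\cA\subset\mathbb R^N$ be the space of vectors whose coordinates coincide for any two members who agree about $\cC$. Let $\cE_\beta$ be the set of equilibrium excess values. It contains $0$, is convex by public randomization, and lies in $\cA$ by lemma \ref{gap}. Interiors are taken relative to $\cA$. Products and inequalities of vectors are coordinatewise, and $\one$ is the vector of ones. Define
\[
s_i=\min_{k\in\cC}(1-p^i_k)\Delta,\qquad O=\{w\in\cA:w_i>-s_i\text{ for all }i\},\qquad\sigma(J)=\sum_iJ_i .
\]

A \emph{common step} is a period followed by continuation value $v$ if there is no breakthrough, by $v'\ge-s$ after a breakthrough on $A$ or $B$, and by the routine after a breakthrough in $\cC$. With $J=\beta(v'-v)$, we have $x_{iA}=x_{iB}=R+J_i$. For $k\in\cC$, we have $x_{ik}\le R-s_i-\beta v_i\le x_{iA}$. So it is optimal for everyone to work on $A$, and the value of the step is
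\begin{equation}\label{step}
\beta v+H\big(\beta(v'-v)\big),\qquad H_i(J)=(R+J_i)\sum_j[R+J_j]-\tfrac12[R+J_i]^2-u^0 .
\end{equation}
The map $H$ is continuous and sends $\cA$ into $\cA$. For $J$ near zero,
\begin{equation}\label{H}
H(J)=R\sigma(J)\one+(N-1)RJ+\sigma(J)J-\tfrac12J^2 .
\end{equation}

Call a closed convex set $W\subset\cA$ \emph{stable} if $0\in W$ and $v+H(v'-v)\in W$ for all $v\in W$ and $v'\in W\cap O$. Given a sequence $\beta_n\to1$, define
\[
\cL=\{w:\operatorname{dist}(w,\cE_{\beta_n})\to0\}.
\]
This set is closed and convex, and it is stable by \eqref{step}. Each interior point of $\cL$ belongs to $\cE_{\beta_n}$ for large $n$. Indeed, it lies inside a simplex with vertices in $\cL$, and it stays inside when the vertices are replaced by nearby points of $\cE_{\beta_n}$.

\medskip\noindent\textbf{Step 3: The shape of stable sets.}

\begin{lemma}\label{algebra}
Let $\Lambda$ be a subspace of $\cA$ such that $H(J)\in\Lambda$ for all small $J\in\Lambda$. Suppose that, whenever $i$ and $j$ disagree about $\cC$, some $J\in\Lambda$ has $J_i\ne J_j$. Then $\Lambda=\cA$.
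\end{lemma}

\noindent\textit{Proof.} By \eqref{H}, $H(J)+H(-J)=2\sigma(J)J-J^2$. So $\Lambda$ is closed under squares and, by polarization, under products. A nonzero square has $\sigma>0$, so the identity $H(J)-H(-J)=2R\sigma(J)\one+2(N-1)RJ$ shows that $\one\in\Lambda$. If $i$ and $j$ disagree, $\Lambda$ therefore contains a vector equal to $1$ at $i$ and $0$ at $j$. Multiplying these vectors over $j$ gives the indicator of the members who agree with $i$. Such indicators span $\cA$. $\blacksquare$

\medskip
In the rest of this step and in step 4, let $\cC=\{C\}$. Members $i$ and $j$ then agree exactly when $s_i=s_j$. Call $z\in\cA$ \emph{ordered} if $z_i>z_j$ whenever $s_i<s_j$.

\begin{lemma}\label{shape}
Let $W$ be a stable set that meets $O$ and contains an ordered vector. Then:
\begin{enumerate}
\item[(a)] $W$ has an interior point in $O$;
\item[(b)] if $w\in W\cap O$, $t\ge0$ and $w-t\one\ge-s$, then $w-t\one\in W$.
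\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} (a) The relative interior of $W$ is dense in $W$, so it contains some $v\in O$. Let $\Lambda$ be the span of $W$, which is also its affine hull. For small $J\in\Lambda$ we have $v+J\in W\cap O$, so $v+H(J)\in W$ and $H(J)\in\Lambda$. Lemma \ref{algebra} gives $\Lambda=\cA$.

(b) Since $W$ is the closure of its interior, we may assume that $w$ is interior and that $w-t\one\in O$. Suppose that $w-t\one\notin W$. Let $\cA_0=\{J\in\cA:\sigma(J)=0\}$, which is nonzero because $C$ is disputed. For $\zeta\in\cA_0$ near zero, describe the lower boundary of $W$ by
\[
f(\zeta)=\min\{\tau:w+\zeta+\tau\one\in W\},\qquad v(\zeta)=w+\zeta+f(\zeta)\one .
\]
The minimum is finite because $-\one$ is not a recession direction of $W$. The function $f$ is convex, hence locally Lipschitz, and $-t<f(0)<0$. So for $\zeta$ in a small ball, $v(\zeta)\in O$, and $W$ coincides near $v(\zeta)$ with the region on or above this boundary.

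Let $f$ be differentiable at $\zeta$. Define a linear functional on $\cA$ by $\lambda(J_0+\tau\one)=\nabla f(\zeta)\cdot J_0-\tau$ for $J_0\in\cA_0$. Then $\lambda\le0$ on $W-v(\zeta)$. If $\lambda(J)<0$, then $v(\zeta)+\varepsilon J\in W\cap O$ for small $\varepsilon>0$, and stability gives $\lambda(H(\varepsilon J))\le0$. Dividing by $\varepsilon$ and using \eqref{H}, we obtain in the limit
\[
-R\sigma(J)+(N-1)R\lambda(J)\le0 .
\]
By continuity $\sigma\ge0$ on the subspace $\ker\lambda$, so $\sigma=0$ there. Hence $\ker\lambda=\cA_0$, which means that $\nabla f(\zeta)=0$.

Thus the gradient of $f$ vanishes almost everywhere in the ball, and $f$ is constant there. For small nonzero $J\in\cA_0$, we then have $v(0)+J\in W\cap O$, so $v(0)+H(J)\in W$. But \eqref{H} gives $\sigma(H(J))=-\frac12\sum_iJ_i^2<0$. This point lies below the lower boundary, a contradiction. $\blacksquare$

\medskip\noindent\textbf{Step 4: Making the trial credible.}

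\begin{lemma}\label{seed}
Let $\cC=\{C\}$. Every sequence $\beta_n\to1$ has a subsequence for which $\cL$ has an interior point in $O$.
\end{lemma}

\noindent\textit{Proof.} By lemma \ref{shape}(a), it suffices that $\cL$ meet $O$ and contain an ordered vector. Let $s_0=\min_is_i$ and $I=\{i:s_i=s_0\}$. Thus $I$ is the set of members most optimistic about $C$, and it is not the whole team.

A \emph{trial step} is a period followed by the routine after a breakthrough on $C$, and by a continuation value $v$ otherwise. With $c=\beta v$, we have $x_{iA}=x_{iB}=R$ and $x_{iC}=R-s_i-c_i$. Suppose that $c_i\le-s_i$ on $I$ and $c_j\ge-s_j$ off $I$. It is then optimal for the members of $I$ to work on $C$ and for the others to work on $A$. The resulting value $Z(c)\in\cA$, given by \eqref{ic} and \eqref{excess}, is continuous in $c$ and does not otherwise depend on $\beta$. At $c^0=-s_0\one$ all efforts equal $R$, and
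\[
z^0:=Z(c^0)=-s_0\one-|I|R\,(s-s_0\one)
\]
is ordered.

\textit{Case 1: $s_0=0$.} Taking $v=0$ shows that $z^0\in\cE_\beta$ for every $\beta$. Common steps with $v=\varepsilon z^0$ and $v'=0$ then show that $\varepsilon z^0+H(-\varepsilon z^0)\in\cL$. For small $\varepsilon>0$, this vector equals $-\varepsilon R\sigma(z^0)>0$ on $I$ and is close to zero elsewhere. So it lies in $O$.

\textit{Case 2: $s_0>0$.} Now $0\in\cL\cap O$, and we need an ordered vector. Let $\cZ\subset\cA$ be a closed ball around $z^0$ consisting of ordered vectors. Let
\[
\cN=\{c\in\cA:\|c-c^0\|<\rho,\ c_i<-s_0\text{ for }i\in I\}.
\]
Choose $\rho>0$ so small that every $c\in\cN$ has $c_j>-s_j$ off $I$ and $Z(c)\in\cZ$. The set $\cN$ is convex and open in $\cA$. We show that any $z\in\cZ$, if available as a continuation value, generates a point of $\cN$.

A \emph{plan} is a finite expression built from the symbols $0$ and $z$ by convex combinations with fixed weights and by the operation \eqref{step}. Its value $P(z,\beta)$ is continuous on $\cZ\times(0,1]$. The plan is \emph{admissible} at $(z,\beta)$ if $v'\in O$ in each use of \eqref{step}. This is an open condition.

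Fix $z\in\cZ$, and let $W$ be the closure of the set of values $P(z,1)$ of plans admissible at $(z,1)$. Then $W$ is stable and contains both $z$ and $0\in O$, so lemma \ref{shape} applies. Let $z_I$ be the common coordinate of $z$ on $I$, and put $J=z-z_I\one$. This vector is zero on $I$ and negative elsewhere. Applying lemma \ref{shape}(b) to $0$ and to $\varepsilon z$ gives, for small $\varepsilon>0$,
\[
c^0\in W\qquad\text{and}\qquad c^0+\varepsilon J=\varepsilon z-(s_0+\varepsilon z_I)\one\in W .
\]
The second point is the limit of its multiples by factors below one, which lie in $W\cap O$. Stability and closedness give $c^0+H(\varepsilon J)\in W$. By \eqref{H}, the coordinates of this vector on $I$ equal $-s_0+\varepsilon R\sigma(J)<-s_0$. So it lies in $\cN$ for small $\varepsilon$. Since $\cN$ is open, some plan $P$ is admissible and satisfies $\beta P\in\cN$ throughout a neighborhood of $(z,1)$.

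By compactness, there are $\beta_0<1$, a finite open cover $(\cZ_m)$ of $\cZ$ and plans $P_m$ such that $P_m$ is admissible and $\beta P_m\in\cN$ on $\cZ_m\times(\beta_0,1]$. Let $(\chi_m)$ be a partition of unity subordinate to the cover. For $\beta\in(\beta_0,1)$, the map
\[
z\mapsto Z\Big(\beta\sum_m\chi_m(z)P_m(z,\beta)\Big)
\]
is continuous, and it sends $\cZ$ into $\cZ$ because $\cN$ is convex. By Brouwer's theorem it has a fixed point $z_\beta$.

This fixed point is an equilibrium value. Begin with the trial step. Unless $C$ is tested, draw plan $P_m$ with probability $\chi_m(z_\beta)$ and carry out its lotteries and common steps. On reaching the symbol $0$, play the routine. On reaching the symbol $z$, start again. The promised values take finitely many values and satisfy \eqref{excess}, so with $\beta<1$ they are the actual values. Condition \eqref{ic} holds in every period. Hence $z_\beta\in\cE_\beta$. Along a subsequence, $z_{\beta_n}$ converges to a point of $\cZ$, which is an ordered vector in $\cL$. $\blacksquare$

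\medskip\noindent\textbf{Step 5: Exchanging favors.}
Let $\cC$ again have one or two elements. Let $F$ be the set of members who agree with member 1 about $\cC$, and let $G$ be its complement. Put $\alpha=|F|/N\in(0,1)$, and let $\xi\in\cA$ equal $1-\alpha$ on $F$ and $-\alpha$ on $G$. A vector $y$ that equals $y_F$ on $F$ and $y_G$ on $G$ can be written as $U\one+X\xi$, where
\[
U(y)=\alpha y_F+(1-\alpha)y_G,\qquad X(y)=y_F-y_G .
\]
Thus $U$ is the average payoff and $X$ is the balance between the two groups. For $w^0\in\cA$ and $\ell>0$, define the box
\[
Q(w^0,\ell)=\{w^0+U\one+X\xi:|U|\le\ell,\ |X|\le\ell\}.
\]

\begin{lemma}\label{favors}
There is $L>0$, depending only on $N$ and $R$, with the following property. Let $Q(w^0,\ell)\subset\cE_\beta\cap O$, and let $\mu\in(0,1]$ and $T\in\mathbb N$ satisfy
\[
\beta^T\ell\ge2L\mu\qquad\text{and}\qquad\gamma:=\mu g-\frac{4L^2\mu^2}{\beta^T\ell}\ge0 .
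\]
Then $\beta^Tw^0+\frac{1-\beta^T}{1-\beta}\gamma\one$ is the excess value of an equilibrium that uses only $A$ and $B$ for $T$ periods and then has a continuation value in $Q(w^0,\ell)$.
\end{lemma}

\noindent\textit{Proof.} \textit{Incentives in one period.} Fix $\theta\in\mathbb R$ and define
\[
\lambda(y)=U(y)+\theta X(y)=\lambda_Fy_F+\lambda_Gy_G,
\]
where $\lambda_F=\alpha+\theta$ and $\lambda_G=1-\lambda_F$. We choose changes $J^A,J^B$ in discounted continuation values after breakthroughs on $A,B$, with $\lambda(J^A)=\lambda(J^B)=0$. We require that the induced excess flow payoff $f$ satisfy $\lambda(f)\ge\mu g$. If efforts are $R+a_i$, then $f_i=R\sum_ja_j-Ra_i-a_i^2/2$. We write vectors as pairs $(y_F,y_G)$.

Suppose first that $\lambda_F,\lambda_G\ge1/(4N^2)$. Put $b=\mu(N-1)R$ and
\[
J^A=(b,\,-b\lambda_F/\lambda_G),\qquad J^B=(-b\lambda_G/\lambda_F,\,b).
\]
Group $F$ chooses $A$, group $G$ chooses $B$, and everyone exerts $R+b<\bar e$. Then $f=(2\mu-\mu^2)g\one$, so $\lambda(f)\ge\mu g$.

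Suppose next that $\lambda_G<1/(4N^2)$; the remaining case is symmetric. Then $\kappa=-\lambda_G/\lambda_F$ lies in $(-1/(2N^2),1)$. Put $b=\mu(N-1)^2R$ and $J^A=J^B=(\kappa b,b)$. Everyone works on $A$, with efforts $R+\kappa b$ and $R+b$, which lie in $(0,\bar e)$. Since $\lambda_F\kappa^2+\lambda_G=-\kappa$,
\[
\lambda(f)=Rb\,(|F|\kappa+|G|)+\tfrac12\kappa b^2\ge Rb\Big(1-\frac{N+N^2/2}{2N^2}\Big)\ge\frac{Rb}2=\mu g .
\]

In both cases $J^A$, $J^B$, $f$ and $\lambda(f)$ are bounded by a constant times $\mu$, uniformly in $\theta$. By \eqref{excess}, a target value $w$ is delivered by the discounted continuation values $w+y^0$ after no breakthrough and $w+y^k$ after a breakthrough on $k\in\{A,B\}$, where
\[
y^0=-f-E_AJ^A-E_BJ^B,\qquad y^k=y^0+J^k .
\]
Each of these three vectors $y$ has $\lambda(y)=-\lambda(f)$ and $\theta X(y)=\lambda(y)-U(y)$. So there is $L$, depending only on $N$ and $R$, such that
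\begin{equation}\label{moves}
U(y)+\theta X(y)\le-\mu g,\qquad|U(y)|\le L\mu,\qquad|X(y)|\le\frac{L\mu}{1+|\theta|}.
\end{equation}

\textit{Keeping the balance in range.} Let $\phi(x)=-\log(1-x^2)$ on $(-1,1)$. Differentiation gives
\[
1+|\phi'(x)|\ge\frac1{1-|x|},\qquad0<\phi''(x)\le\frac2{(1-|x|)^2}.
\]
For $\tau=0,\dots,T$, let $\ell_\tau=\beta^\tau\ell$ and $\Phi_\tau(X)=\ell_\tau\phi(X/\ell_\tau)$. Given $|X|<\ell_\tau$, put $x=X/\ell_\tau$ and use the construction above with $\theta=\Phi_\tau'(X)=\phi'(x)$. By \eqref{moves},
\[
|X(y)|\le L\mu(1-|x|)\le\tfrac12\ell_\tau(1-|x|).
\]
So $|X+X(y)|<\ell_\tau$, and $\Phi_\tau''\le8/(\ell_\tau(1-|x|)^2)$ between $X$ and $X+X(y)$. Taylor's theorem and \eqref{moves} yield
\begin{equation}\label{descent}
U(y)+\Phi_\tau(X+X(y))-\Phi_\tau(X)\le-\mu g+\frac{4L^2\mu^2}{\ell_\tau}\le-\gamma .
\end{equation}

\textit{Induction.} Let $h_0=0$ and $h_{\tau+1}=\beta h_\tau+\gamma$. Define
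\[
S_\tau=\big\{\beta^\tau w^0+U\one+X\xi:\ |X|<\ell_\tau,\ -\ell_\tau\le U\le\max\{0,h_\tau-\Phi_\tau(X)\}\big\}.
\]
Then $S_0\subset Q(w^0,\ell)$. The set $\beta S_\tau$ has the same description as $S_{\tau+1}$, with $\beta h_\tau$ in place of $h_{\tau+1}$. We show that, for $\tau<T$, each $w\in S_{\tau+1}$ is delivered by one period of work on $A$ and $B$ with discounted continuation values in $\beta S_\tau$. Let $(U,X)$ be the coordinates of $w$ in the definition of $S_{\tau+1}$.

If $U\le0$, then $w\in\beta S_\tau$. Let everyone exert $R$ on $A$, with discounted continuation value $w$. If $U>0$, then $U+\Phi_{\tau+1}(X)\le h_{\tau+1}$. Use the construction above with $\theta=\Phi_{\tau+1}'(X)$. By \eqref{moves} and \eqref{descent}, each $w+y$ has coordinates $(U',X')$ with
\[
|X'|<\ell_{\tau+1},\qquad U'\ge-L\mu\ge-\ell_{\tau+1},\qquad U'+\Phi_{\tau+1}(X')\le\beta h_\tau .
\]
Hence $w+y\in\beta S_\tau$.

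Finally, prescribe the routine after a breakthrough in $\cC$. Every point of $\beta S_\tau$ dominates a point of $\beta^{\tau+1}Q(w^0,\ell)$, and hence dominates $-s$. As in a common step, this gives $x_{ik}\le x_{iA}$ for $k\in\cC$. So \eqref{ic} holds, and $S_T\subset\cE_\beta$ by induction. The point of $S_T$ with $U=h_T$ and $X=0$ is the one claimed. $\blacksquare$

\medskip\noindent\textbf{Step 6: One dispute.}
Let $\cC=\{C\}$ and take any sequence $\beta_n\to1$. By lemma \ref{seed}, along a subsequence, a fixed small box $Q(w^0,\ell)$ lies in $O$ and in the interior of $\cL$. Its corners, and hence the whole box, lie in $\cE_{\beta_n}$ for large $n$.

Choose $T$ with $\beta_n^T\in[1/4,1/2]$. Fix $\mu\in(0,1]$ so small that $2L\mu\le\ell/4$ and $16L^2\mu/\ell\le g/2$. Lemma \ref{favors} gives an equilibrium with excess value
\begin{equation}\label{gain}
\beta_n^Tw^0+h\one,\qquad\text{where }(1-\beta_n)h\ge\mu g/4 .
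\end{equation}
By the last claim of lemma \ref{upper}, it has $\cW^i_\omega\ge u^0+\mu g/4-o(1)$ for all $i$ and $\omega$. Every sequence has such a subsequence. So the supremum over equilibria of $\min_{i,\omega}\cW^i_\omega$ has a lower limit strictly above $u^0$ as $\beta\to1$. This completes part (ii).

For later use, fix $M\ge0$. Mixing \eqref{gain} with the routine, with weight $M/h$ on the former, gives $M\one+o(1)$. Since the sequence was arbitrary,
\begin{equation}\label{prize}
\operatorname{dist}(M\one,\cE_\beta)\to0\quad\text{as }\beta\to1,\text{ for every }M\ge0 .
\end{equation}

\medskip\noindent\textbf{Step 7: Two disputes.}
Let $\cC=\{C,C'\}$, take any sequence $\beta_n\to1$, and consider its set $\cL$. For a subspace $\Lambda\subset\cA$, let $B_\Lambda(\rho)$ be its closed ball of radius $\rho$ in the maximum norm. Call $\Lambda$ \emph{large} if, for every $\rho$, the set $\cL$ contains a translate of $B_\Lambda(\rho)$ consisting of strictly positive vectors. Such vectors lie in $O$. We claim that $\cA$ is large.

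Fix $M_R,M_r\ge1$ and consider the following bet. If the first period brings a breakthrough on $C'$, the team continues with an equilibrium of the game restricted to $A,B,C$ whose excess value tends to $M_{\omega_{C'}}\one$. This is possible by \eqref{prize}. Otherwise the team continues with the routine. Then $x_{ik}\le R$ for $k\ne C'$, while
\[
x_{iC'}\to p^i_{C'}(R+M_R)+(1-p^i_{C'})(r+M_r)>1 .
\]
So for large $n$ everyone exerts $\bar e$ on $C'$. Writing $p_{C'}=(p^i_{C'})_i$, we conclude from \eqref{excess} that $\cL$ contains the strictly positive vector
\[
\tfrac12(R+M_R)\,p_{C'}+\tfrac12(r+M_r)(\one-p_{C'})-\big(\tfrac12\bar e^2+u^0\big)\one .
\]
Varying $M_R$ and $M_r$ shows that the span of $\one$ and $p_{C'}$ is large. By symmetry, so is the span of $\one$ and $p_C$.

Taking midpoints shows that a sum of large subspaces is large. So there is a largest one, $\Lambda$, and it contains $\one$, $p_C$ and $p_{C'}$. Fix $J\in\Lambda$ and a positive integer $m$, and let $\kappa=\max\{1,\|J\|_\infty,\|H(J)\|_\infty\}$. Choose $v$ such that $v+B_\Lambda(2m\kappa)$ lies in $\cL$ and is strictly positive. Since $\one\in\Lambda$, every coordinate of $v$ exceeds $2m\kappa$. The sets
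\[
v+jH(J)+B_\Lambda\big((2m-j)\kappa\big),\qquad j=0,\dots,m,
\]
therefore consist of strictly positive vectors. Each point of the set with index $j+1$ has the form $w+H(J)$, where $w$ and $w+J$ belong to the set with index $j$. By stability and induction, all these sets lie in $\cL$.

By convexity, the strictly positive set $v+[0,m]H(J)+B_\Lambda(m\kappa)$ lies in $\cL$. As $m$ is arbitrary, $\Lambda+\mathbb RH(J)$ is large, and so $H(J)\in\Lambda$. Lemma \ref{algebra} gives $\Lambda=\cA$, as claimed.

Now fix $\varepsilon\in(0,g)$. Choose $\ell$ so large that $\varepsilon\ell\ge4L$ and $8L^2/(\varepsilon\ell)\le\varepsilon$. Since $\cA$ is large, some box $Q(w^0,\ell)$ lies in $O$ and in the interior of $\cL$, and hence in $\cE_{\beta_n}$ for large $n$. Choose $T$ with $\beta_n^T\in[\varepsilon/2,\varepsilon]$ and apply lemma \ref{favors} with $\mu=1$. Then $\gamma\ge g-\varepsilon$.

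In the first $T$ periods only $A$ and $B$ are used, so expected payoffs in these periods are the same in every state and under every member's beliefs. The continuation value at $T$ is within $2\ell$ of $w^0$. Hence each member's discounted excess payoff in these periods is at least $\frac{1-\beta_n^T}{1-\beta_n}\gamma-2\ell$. Later flow payoffs are at least $-1$. For all $i$ and $\omega$,
\[
\cW^i_\omega\ge(1-\varepsilon)(u^*-\varepsilon)-\varepsilon-2\ell(1-\beta_n).
\]
Since $\varepsilon$ and the sequence were arbitrary, the payoff claim in part (iii) follows. The output claim follows from $\bar\cW_\omega\le u(\cY_\omega/(NR))$.

Conversely, if payoffs approach $u^*$ in all states, then so does $(1-\beta)\bar V$. Parts (i) and (ii) exclude this when $\cD\le1$. $\blacksquare$

\paragraph{Proof of proposition \ref{pscratch}}
We return to total values. As soon as two technologies are proven, the team starts an equilibrium from proposition \ref{pmain}. We use a family whose payoffs tend to $u^*$ if at least two technologies are untested, the equilibria of part (ii) if one is untested, and the routine if none is. At any other position with no untested technology, the team repeats the static equilibrium on a best technology.

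At the remaining positions, which we call \emph{exploratory}, we choose stationary play by induction on the number of untested technologies. For untested $k$, let $Z_{ik}$ be $i$'s expectation of the return plus her discounted continuation value after a breakthrough on $k$. These numbers are already defined. A candidate value vector $V$ determines $c=\beta V$, $x_{ik}=Z_{ik}-\beta V_i$ for untested $k$, and $x_{ik}=\omega_k$ for tested $k$.

Map $V$ to the set of right-hand sides of \eqref{value} under all mixed choices that satisfy \eqref{ic}. This correspondence has a closed graph and nonempty convex values, and it sends a large enough cube into itself. Kakutani's theorem gives a fixed point. This defines equilibrium play at the position, with
\begin{equation}\label{stationary}
(1-\beta)V_i=\sum_kE_kx_{ik}-\tfrac12e_i^2 .
\end{equation}

Let $q$ be the probability per period that a new technology is tested. We claim that, for $\beta$ close to one, $q\ge r/2$ at every exploratory position with at least two untested technologies.

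At the initial position, $q=E$. If some $e_i=\bar e$, we are done. Otherwise $x_{ik}\le e_i\le q$ for all $k$, and \eqref{stationary} gives $(1-\beta)V_i\le q^2$. Each member can secure $r^2/2$ per period by always exerting $r$, so $q\ge r/2$.

At any other position, let $\varrho\in\{r,R\}$ be the best type revealed so far, and put $\nu(\varrho)=(N-\frac12)\varrho^2$. We first show that
\begin{equation}\label{floor}
\liminf_{\beta\to1}(1-\beta)V_i\ge\nu(\varrho)\quad\text{for all }i .
\end{equation}
This holds where exploration ends. Consider an exploratory position such that it holds at all successors. If it failed there for $i$, then along some sequence $x_{ik}\to\infty$ for every untested $k$. Member $i$ would exert $\bar e$ on untested technologies, and the right-hand side of \eqref{stationary} would diverge. This is impossible because flow payoffs are bounded. So \eqref{floor} follows by induction.

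Now let at least two technologies be untested, and let $k$ be one of them. Since $k$ is disputed, some member $i$ has $p^i_k>0$. If $\varrho=r$, good news about $k$ raises the best known type to $R$. If $\varrho=R$, it leaves two proven technologies and at least one dispute. By \eqref{floor} and proposition \ref{pmain}, in both cases
\[
\liminf_{\beta\to1}(1-\beta)Z_{ik}>\nu(\varrho).
\]
Suppose that $q<r/2$ along a sequence $\beta\to1$. All efforts are at least $\varrho>q$, so every member uses a tested technology with positive probability. By \eqref{ic}, all efforts then equal $\varrho$, and $x_{jl}\le\varrho$ for all members $j$ and technologies $l$. Equation \eqref{stationary} gives $(1-\beta)V_i\le\nu(\varrho)$. But then $x_{ik}=Z_{ik}-\beta V_i\to\infty$, a contradiction. This proves the claim.

In a state with $m\ge3$ good technologies, every exploratory position has at least two untested technologies. Exploration therefore lasts at most $2K/r$ periods in expectation, and its weight in average payoffs vanishes as $\beta\to1$. It ends with two proven technologies and at least $m-2$ disputed ones. Both parts now follow from proposition \ref{pmain}. $\blacksquare$

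\paragraph{Proof of proposition \ref{psharp}}
Payoffs are nonpositive until the first breakthrough, which pays $R$ and proves a technology $A$. We bound the continuation equilibria from that position.

We use the following observation twice. Suppose that every member exerts positive effort and uses $A$ with positive probability. By \eqref{ic}, mean effort is at most $\bar x_A$. Since $u$ is concave, increasing on $[0,R]$, and has slope at most $1/2$,
\begin{equation}\label{pooled}
\frac1N\sum_iu(e_i)\le u^0+\tfrac12(\bar x_A-R)^+ .
\end{equation}

(i) Let $C$ be the other technology, and let $M$ be the supremum of $\bar V$. Lemma \ref{upper} and \eqref{avg} apply. After $C$ is tested, $\bar V=u^0/(1-\beta)$. Consider a history before that.

Suppose that all effort goes to $A$. If some member exerts none, she has $x_{iA}\le0$, so all efforts are at most $\delta<R$. Otherwise \eqref{pooled} holds. In both cases \eqref{avg} gives $\bar V\le\beta M+u^0$.

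Suppose instead that some member $i$ exerts positive effort on $C$. Then $x_{iC}>0$, so $c_i<R+u^0/(1-\beta)$ and $\bar c<2R+u^0/(1-\beta)$. Since $u^*+R<1$, inequality \eqref{avg} gives $\bar V\le\frac12M+\frac12u^0/(1-\beta)+1$.

Taking the supremum over histories yields $M\le u^0/(1-\beta)+2$. By the last claim of lemma \ref{upper}, the whole game has
\[
\bar\cW_\omega\le u^0+(1-\beta)(2+\Delta+R)\le u^0+3(1-\beta).
\]

(ii) After a second technology is tested, lemma \ref{upper} bounds every member's value by $Z=u(R+\Delta)/(1-\beta)+\Delta$. Let $M$ be the larger of $Z+R/\beta$ and the supremum of $\bar V$ over histories at which only $A$ is tested. At such histories $\bar c+\bar x_k\le\beta M$ for $k\ne A$. So \eqref{avg} holds with the additional term $-Rq$ on the right, where $q=E-E_A$.

If every member exerts positive effort and uses $A$ with positive probability, \eqref{pooled} gives $\bar V\le\beta M+u^0$. Otherwise some member has $e_i\le q$. Then $\frac1N\sum_ju(e_j)\le(1-\frac1N)u^*+Rq$, and so $\bar V\le\beta M+(1-\frac1N)u^*$. Hence, uniformly over equilibria from this position,
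\begin{equation}\label{three}
\limsup_{\beta\to1}(1-\beta)\bar V\le\max\Big\{u(R+\Delta),\ \big(1-\tfrac1N\big)u^*\Big\}<u^* .
\end{equation}

Suppose that $\bar\cW_\omega\to u^*$ along some sequence of equilibria with $\beta\to1$. The same then holds along a sequence of continuation equilibria from a position with one tested technology. In these, let $\tau\le\infty$ be the first period after the second test. Before $\tau$, the expected flow payoff per member is at most $u^*$. From $\tau$ on, its discounted average is at most $u(R+\Delta)+(1-\beta)\Delta$, by lemma \ref{upper}. Therefore $\mathbb E[\beta^\tau]\to0$.

The law of play up to the second test does not depend on the untested types. So $(1-\beta)\bar V-\bar\cW_\omega\to0$, which contradicts \eqref{three}. $\blacksquare$

\end{document}
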